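\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{lmodern}
\usepackage{indentfirst}
\usepackage[margin=2.9cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\reach}{R}
\DeclareMathOperator{\wreach}{W}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\wcol}{wcol}

\newcommand{\probname}[1]{\textnormal{\textsc{#1}}}
\newcommand{\bsat}{\probname{Bounded 3-SAT}}
\newcommand{\problembox}[3]{%
  \begin{center}\fbox{\parbox{0.92\textwidth}{%
  \probname{#1}\\[2pt]\textit{Input:} #2\\\textit{Question:} #3}}\end{center}}

\title{One Reduction for the Generalized Coloring Numbers}
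\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The generalized coloring numbers of Kierstead and Yang (Order 2003) measure the sparsity of a graph at a given radius $r$.
Breen-McKay, Lavallee, and Sullivan (arXiv 2021) showed that the $r$-coloring number and the weak $r$-coloring number are para-NP-hard for every $r \geq 2$.
Their proof consists of three reductions from two variants of satisfiability.
We obtain the whole result from one short reduction, which treats both parameters and all radii together.
No constant gets worse: it is NP-hard to decide whether the $r$-coloring number is at most $k$ for every fixed $k \geq 5$, and whether the weak $r$-coloring number is at most $k$ for every fixed $k \geq \max\{5, r+2\}$.
The earlier thresholds were $6$ and $\max\{5, 2r-1\}$.
\end{abstract}

\section{Introduction}

The classes of \emph{bounded expansion}, defined by Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{nesetril2008grad}, form a broad family of sparse graph classes that includes planar graphs and graphs of bounded degree.
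Zhu~\cite{zhu2009coloring} characterized them by the \emph{generalized coloring numbers} of Kierstead and Yang~\cite{kierstead2003orderings}.
These parameters, the \emph{$r$-coloring number} $\col_r$ and the \emph{weak $r$-coloring number} $\wcol_r$, ask for a vertex order in which short paths of a prescribed shape lead from each vertex to few later ones.
Such orders drive algorithms like Dvo\v{r}\'{a}k's approximation for \probname{Dominating Set}~\cite{dvorak2013constant}; Siebertz~\cite{siebertz2025survey} surveys further applications.

At radius $1$, both parameters equal the degeneracy and can be computed greedily.
Grohe et al.~\cite{grohe2018coloring} proved that computing $\wcol_r$ is NP-hard for $r \geq 3$.
Breen-McKay, Lavallee, and Sullivan~\cite[Theorems 3.4, 3.10, and 3.16]{breenmckay2021hardness} then proved that both parameters are para-NP-hard for all $r \geq 2$, that is, NP-hard to compare with a constant threshold.
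They give one reduction for $\wcol_2 \leq 5$, a second for $\wcol_r \leq 2r-1$ with $r \geq 3$, and a third for $\col_r \leq 6$.
We know of no other proof of this theorem.
(Their paper also contains an approximation algorithm, which is independent of the hardness theorem and is not treated here.)

In this paper, we replace the three reductions by one.
For suitable $k$, it maps satisfiable formulas to graphs with $\wcol_r \leq k$ and unsatisfiable formulas to graphs with $\col_r > k$.
Since $\col_r \leq \wcol_r$, this settles both parameters with two lemmas in place of six.
In particular, weak reachability is examined in only one explicit order.
We never have to control it in an arbitrary order, where subdivision vertices can block paths, and so we do not need the repeated clause vertices and doubled paths of~\cite{breenmckay2021hardness}.
Nor do we need formulas with exact clause sizes or exact occurrence counts.

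Our starting point is the reduction for $\col_r$ in~\cite[Section 3.3]{breenmckay2021hardness}.
From it we take the use of formulas with few occurrences per literal, the paths of length $r$ that insulate gadgets, the clause vertex that has one connection too many until a true literal precedes it, and the idea of looking at the first vertex of a clique.
The new ingredient is the variable gadget: a subdivided clique in which two pairs of paths share their first edges.

\section{Preliminaries}

Graphs are finite, simple, and undirected, and all orders are total.
We follow the conventions of~\cite{breenmckay2021hardness}: vertices reach toward the end of the order, and no vertex reaches itself.
The values of the parameters are therefore one smaller than in~\cite{grohe2018coloring,siebertz2025survey}.

\begin{definition} \label{def:reachable}
Let $\sigma$ be an order of the vertices of $G$, and let $u <_\sigma v$.
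The vertex $v$ is \textbf{$r$-reachable} from $u$ if some $u$-$v$ path of length at most $r$ has all its internal vertices before $u$.
It is \textbf{weakly $r$-reachable} from $u$ if some $u$-$v$ path of length at most $r$ has all its internal vertices before $v$.
The sets of such vertices $v$ are $\reach_r(u, G_\sigma)$ and $\wreach_r(u, G_\sigma)$, and their sizes are the \textbf{reach} and the \textbf{weak reach} of $u$.
Minimizing over all orders gives
\[
\col_r(G) := \min_\sigma \max_u |\reach_r(u, G_\sigma)|,
\qquad
\wcol_r(G) := \min_\sigma \max_u |\wreach_r(u, G_\sigma)|.
\]
\end{definition}

Clearly $\reach_r(u, G_\sigma) \subseteq \wreach_r(u, G_\sigma)$.
Our only tool for lower bounds is the standard argument that $r$-admissibility is at most the $r$-coloring number (see~\cite{dvorak2013constant,siebertz2025survey}).

\begin{observation} \label{obs:fan}
Suppose that $u$ has reach at most $k$.
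Among any $k+1$ paths of length at most $r$ from $u$ to vertices after $u$, some two share a vertex that comes after $u$.
\end{observation}

Indeed, on each path the first vertex that comes after $u$ is $r$-reachable from $u$, so two of these vertices coincide.
We study the following problems for fixed $r$.

\problembox{$r$-Orderable}{a graph $G$ and a natural number $k$.}{does $\col_r(G) \leq k$ hold?}

\problembox{Weak $r$-Orderable}{a graph $G$ and a natural number $k$.}{does $\wcol_r(G) \leq k$ hold?}

The reduction starts from a familiar restriction of \probname{3-SAT}.

\problembox{Bounded 3-SAT}{a CNF formula $\varphi$ in which every clause is a set of one, two, or three literals, and every literal belongs to at most two clauses.}{is $\varphi$ satisfiable?}

This problem inherits NP-hardness from \probname{3-SAT}~\cite{karp1972reducibility} by the argument of Tovey~\cite{tovey1984simplified}.
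Replace the $p$ occurrences of each variable by new variables $y_1, \dots, y_p$, and force these to be equal with the clauses $(\overline{y}_i \lor y_{i+1})$, indices taken modulo $p$.
Each literal now lies in one new clause and at most one old clause.

\section{Computational Complexity}

Fix $r \geq 2$ and $k \geq 5$.
We build a graph from \emph{branch vertices} joined by paths, which we call \emph{links}.
The internal vertices of each link are new vertices of degree two, called \emph{subdivision vertices}.
A link is \emph{long} if it has length exactly $r$.

\begin{definition} \label{def:redux}
For an instance $\varphi$ of \bsat{}, the graph $G(\varphi)$ is built in three steps.
\begin{enumerate}
\item
For each variable $x$, create a set $K_x$ of $k+2$ \emph{core vertices}.
Six distinct ones are named $a_\ell, b_\ell, b'_\ell$ for $\ell \in \{x, \overline{x}\}$.
Join every pair in $K_x$ by a long link, except for the four pairs of the form $a_\ell b_\ell$ or $a_\ell b'_\ell$.

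\item
For each literal $\ell$, create a \emph{literal vertex} $v_\ell$.
Join it to $a_\ell$ by a link of length $1$, and to $b_\ell$ and $b'_\ell$ by links of length $r-1$.
These three links form the \emph{claw} of $\ell$.

\item
For each clause $c$, create a \emph{clause vertex} $u_c$ and join it by long links to exactly $k+1$ vertices.
These are $v_\ell$ and $a_\ell$ for each $\ell \in c$, together with any $k+1-2|c|$ further vertices of $K_x$, where $x$ is some variable of $c$.
\end{enumerate}
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vert/.style={circle,fill=black,minimum size=5pt,inner sep=0pt}]
  \draw[rounded corners,gray,thick] (-0.6,-0.35) rectangle (7.0,0.85);
  \node at (7.5,0.5) {$K_x$};
  \node[vert,label=above:{$a_x$}] (a) at (0,0) {};
  \node[vert,label=above:{$b_x$}] (b) at (1,0) {};
  \node[vert,label=above:{$b'_x$}] (bb) at (2,0) {};
  \node[vert] at (3.2,0) {};
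  \node[vert,label=above:{$b'_{\overline{x}}$}] (nbb) at (4.4,0) {};
  \node[vert,label=above:{$b_{\overline{x}}$}] (nb) at (5.4,0) {};
  \node[vert,label=above:{$a_{\overline{x}}$}] (na) at (6.4,0) {};
  \node[vert,label=below:{$v_x$}] (v) at (1,-1.5) {};
  \node[vert,label=below:{$v_{\overline{x}}$}] (nv) at (5.4,-1.5) {};
  \node[vert,label=below:{$u_c$}] (u) at (-2,-1.5) {};
  \node[vert,label=below:{$u_{c'}$}] (nu) at (8.4,-1.5) {};
  \draw[very thick] (v) -- (a) (nv) -- (na);
  \draw[dotted,thick] (v) -- (b) (v) -- (bb) (nv) -- (nb) (nv) -- (nbb);
  \draw[dashed,thick] (u) -- (a) (u) -- (v) (nu) -- (na) (nu) -- (nv);
\end{tikzpicture}
\caption{
The gadget of a variable $x$ for $k = 5$, with clauses $c \ni x$ and $c' \ni \overline{x}$.
Solid, dotted, and dashed links have lengths $1$, $r-1$, and $r$.
The long links inside $K_x$ and the other links at clause vertices are not drawn.
}
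\label{fig:gadget}
\end{figure}

The last step is possible because $0 \leq k+1-2|c| \leq k-1$.
Figure~\ref{fig:gadget} illustrates the construction.
Informally, the first vertex of $K_x$ has paths to $k+1$ later core vertices, which is one too many.
The only escape is to begin with some $a_\ell$ and to keep $v_\ell$ for later, so that two of these paths count as one.
This makes $\ell$ false.
The opposite literal vertex is then free to come early and relieve its clauses.
We begin by turning a satisfying assignment into an order.

\begin{lemma} \label{lem:sat-order}
If $\varphi$ is satisfiable, then $\col_r(G(\varphi)) \leq k$ and $\wcol_r(G(\varphi)) \leq \max\{k, r+2\}$.
\end{lemma}

\begin{proof}
Fix a satisfying assignment.
Start the order with the subdivision vertices, putting those adjacent to a literal vertex last among them.
Continue with the vertices of the true literals, and then with the clause vertices.
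Finally, for each variable $x$, with false literal $f$ and true literal $t$, append the \emph{block}
\[
a_f, \quad a_t, \quad \text{the other $k$ vertices of $K_x$}, \quad v_f.
\]

We first show that every branch vertex has weak reach at most $k$.
Only branch vertices come after it.
Since the claws are disjoint, a path of length at most $r$ between branch vertices is either a single long link or contained in a claw.
\begin{itemize}
\item
The vertex $v_t$ of a true literal weakly reaches only $a_t, b_t, b'_t$ and at most two clause vertices, for a total of at most $5 \leq k$.

\item
A clause vertex can weakly reach only the other ends of its $k+1$ links.
One of these is the vertex of a true literal, which comes earlier.

\item
A vertex of a block weakly reaches only vertices of that block, since $v_t$ and all clause vertices come earlier.
Of the $k+2$ vertices after $a_f$ in the block, $a_f$ misses $b_f$ and $b'_f$, because the paths to them pass through the still later vertex $v_f$.
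Of the $k+1$ vertices after $a_t$, the vertex $a_t$ misses $v_f$, with which it shares no link or claw.
Every other vertex is followed by at most $k$ vertices of its block.
\end{itemize}

Now let $s$ be a subdivision vertex on a link $L$.
Both ends of $L$ come after $s$, so the reach of $s$ is at most $2$, one vertex in each direction.
A path witnessing weak reachability from $s$ may continue past an end of $L$.
It must then stop at a vertex later than that end, hence at a branch vertex.
The continuation has length less than $r$, so it lies in a claw.
\begin{itemize}
\item
If $s$ is adjacent to a literal vertex $v_\ell$, then it comes after the other subdivision vertices of $L$.
It weakly reaches at most the four branch vertices in the claw of $\ell$ and one clause vertex, for a total of at most $5 \leq k$.

\item
Otherwise, $s$ weakly reaches at most $r$ vertices of $L$ and at most one vertex past each end, for a total of at most $r+2$.
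Indeed, a continuation from a core vertex can stop only at the center of its claw.
A continuation from a literal vertex $v_\ell$ has length at most $r-2$, so it can stop only at $a_\ell$.
A clause vertex lies in no claw.
\end{itemize}
As reach never exceeds weak reach, both bounds follow.
\end{proof}

In the other direction, we read an assignment off the first vertex of each set $K_x$.
Weak reachability plays no role here.

\begin{lemma} \label{lem:order-sat}
If $\col_r(G(\varphi)) \leq k$, then $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $\sigma$ be an order in which every vertex has reach at most $k$.
Fix a variable $x$, and let $z$ be the first vertex of $K_x$.
Join $z$ to each of the other $k+1$ vertices of $K_x$ by a path of length $r$, using the long link if there is one and the claw otherwise.
By Observation~\ref{obs:fan}, two of these paths share a vertex after $z$.
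But two such paths meet outside $z$ only when they run from some $a_\ell$ to $b_\ell$ and $b'_\ell$, and then they meet only in $v_\ell$.
Hence $z = a_\ell <_\sigma v_\ell$ for a literal $\ell \in \{x, \overline{x}\}$.
Assign $x$ the value that makes this literal false.

Let $c$ be a clause containing $\ell$.
Replacing the path to $b'_\ell$ by the link to $u_c$ gives $k+1$ paths of length $r$ that meet only in $z$.
By Observation~\ref{obs:fan}, they cannot all end after $z$, so $u_c <_\sigma z$.
Thus $u_c$ precedes $v_\ell$ and all of $K_x$.

If every literal of some clause $c$ were false, then $u_c$ would therefore precede the other ends of all its $k+1$ links.
This contradicts Observation~\ref{obs:fan}, so the assignment satisfies $\varphi$.
\end{proof}

The two lemmas give the main result.

\begin{theorem} \label{thm:hardness}
Let $r \geq 2$.
Deciding whether $\col_r(G) \leq k$ is NP-hard for every fixed $k \geq 5$, and deciding whether $\wcol_r(G) \leq k$ is NP-hard for every fixed $k \geq \max\{5, r+2\}$.
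In particular, \probname{$r$-Orderable} and \probname{Weak $r$-Orderable} are para-NP-hard with respect to $k$.
\end{theorem}

\begin{proof}
The graph $G = G(\varphi)$ can be built in polynomial time.
By Lemmas~\ref{lem:sat-order} and~\ref{lem:order-sat}, $\varphi$ is satisfiable exactly when $\col_r(G) \leq k$.
Suppose that also $k \geq r+2$.
Then $\wcol_r(G) \leq k$ if $\varphi$ is satisfiable, and $\wcol_r(G) \geq \col_r(G) > k$ if it is not.
\end{proof}

Theorem~\ref{thm:hardness} contains all three cases proved in~\cite{breenmckay2021hardness}, namely $\wcol_2 \leq 5$, $\wcol_r \leq 2r-1$ for $r \geq 3$, and $\col_r \leq 6$.
Taking $k$ as small as the theorem allows gives the usual consequences.

\begin{corollary}
Let $r \geq 2$ and $q = \max\{5, r+2\}$.
Approximating $\col_r$ with any ratio below $\frac{6}{5}$ is NP-hard, and so is approximating $\wcol_r$ with any ratio below $\frac{q+1}{q}$.
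\end{corollary}

\begin{corollary}
Let $r \geq 2$.
Unless $\mathrm{P} = \mathrm{NP}$, neither \probname{$r$-Orderable} nor \probname{Weak $r$-Orderable} can be solved on $n$-vertex graphs in time $O(n^{g(k)})$ for any function $g$.
\end{corollary}

\section{Conclusion}

A single construction shows that both generalized coloring numbers are para-NP-hard at every radius $r \geq 2$.
Because it separates $\wcol_r \leq k$ from $\col_r > k$, it applies unchanged to every graph parameter lying between $\col_r$ and $\wcol_r$, such as the intermediate coloring numbers of Cort\'{e}s et al.~\cite{cortes2023subchromatic}.

Like those of~\cite{breenmckay2021hardness}, our reduction says nothing about the thresholds $k = 3$ and $k = 4$: a literal vertex may need five links, and a clause vertex six.
It also produces a gap of only one, so it does not decide whether either parameter admits a constant-factor approximation.

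\end{document}
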